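\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\P}{{\bf P}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\ELL}{{\bf L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\Ind}{\mathop{\mathrm{Ind}}\nolimits}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\conv}{\mathop{\mathrm{conv}}\nolimits}
\newcommand{\qed}{\hbox{\rule[0pt]{3pt}{6pt}}}

\title{On cocompact complex analytic Kleinian groups\\ in odd dimensions}
\author{Claude}
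\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato's groups of type $\ELL$ are discrete subgroups of $\PGL_{2n+2}(\C)$ with a
canonical set of discontinuity in $\P^{2n+1}$. For every $n\geq 2$ we determine
those which have a compact quotient. If one component of the quotient is compact,
then the group is Anosov, hence word hyperbolic, and its set of discontinuity is
connected. No hypothesis is made on the algebraic structure of the group or on the
position of its limit planes. The same holds in $\P^3$ for groups of virtual
cohomological dimension at most three, and this bound is sharp.
\end{abstract}

\section{Introduction}

A classical Kleinian group in $\PGL_2(\C)$ can uniformize a compact Riemann surface
in several ways. It may be convex cocompact, but it may also have cusps or degenerate
ends, and its set of discontinuity may have many components. In this paper we show
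that these complications disappear from the corresponding theory in complex
dimensions five and higher.

That theory is due to Kato \cite{K2}. An $n$-dimensional projective subspace of
$\P^{2n+1}$ is called an {\em $n$-plane}, and a domain containing one is called
{\em large}. To a discrete group $\Gamma\subset\PGL_{2n+2}(\C)$ Kato attaches a
family of limit $n$-planes. Their union is the limit set $\Lambda(\Gamma)$, and its
complement is denoted by $\Omega(\Gamma)$. The group is {\em of type $\ELL$} if
$\Omega(\Gamma)$ contains a large domain. It then acts properly discontinuously on
$\Omega(\Gamma)$, and one has the canonical quotient
$X(\Gamma)=\Omega(\Gamma)/\Gamma$.

The main purpose of the construction is to produce compact non-K\"ahler manifolds,
so one wants to know when $X(\Gamma)$ is compact. This is the case for the Schottky
groups of Nori \cite{N} and Seade--Verjovsky \cite{SV} (see also L\'arusson
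\cite{Lar}), and for the examples which Kato obtains from convex cocompact classical
groups. All these groups are Anosov (Definition \ref{defA}). Guichard--Wienhard
\cite{GW} and Kapovich--Leeb--Porti \cite{KLP1} proved in general that the Anosov
property implies compactness. We prove the converse.

\begin{thm}\label{main}
Let $\Gamma\subset\PGL_{2n+2}(\C)$ be an infinite group of type $\ELL$. Suppose that
$n\geq 2$, or that $n=1$ and $\Gamma$ has virtual cohomological dimension at most
$3$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] Some connected component of $X(\Gamma)$ is compact.
\item[(b)] $X(\Gamma)$ is compact and $\Omega(\Gamma)$ is connected.
\item[(c)] $\Gamma$ is Anosov with respect to the stabilizer of an $n$-plane.
\end{enumerate}
\end{thm}

In particular such a group is word hyperbolic, its limit $n$-planes are pairwise
disjoint, and it is stable under deformation (Corollary \ref{stable}). Kato asks in
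\cite[Remark 1]{K2} whether every component of $\Omega(\Gamma)$ is large. For
$n\geq2$ the theorem gives a positive answer as soon as $X(\Gamma)$ has a compact
component.

For $n=1$, Kato \cite{K1} studied the compact quotients of positive algebraic
dimension. The work of Stecker \cite{St} on the classification of domains of
discontinuity, and that of Dumas--Sanders \cite{DS} on the geometry of the quotients,
start from a group which is assumed to be Anosov. For domains attached to general
discrete groups, see \cite{CLSS}. The closest result in the direction of Theorem
\ref{main} is that of Kassel--Tholozan \cite{KT}, who deduce the Anosov property from
proper cocompact actions on reductive homogeneous spaces of corank one. There the
space acted upon is homogeneous and is given in advance. Here the domain is unknown
and usually has fractal boundary, and the statement fails in dimensions one and three.
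The dimension enters through Adams' computation \cite{A} of the $K$-theory of real
projective space, which we use in the manner of Adams--Lax--Phillips \cite{ALP}.
Adams' theorems have been applied to discrete groups in other ways in \cite{CT} and
\cite{KMT}.

Section 2 translates Kato's definitions into the language of singular values. In
section 3 we prove a convex hull property for the affine slices of a domain with
compact quotient. In section 4 we turn it into an isoperimetric inequality, valid
inside every real half-space of a slice, and conclude that $\Gamma$ is undistorted.
Section 5 contains an estimate for products of matrices, from which we see that
$\Gamma$ is hyperbolic. In section 6 we combine hyperbolicity with the isoperimetric
inequality to obtain uniform transversality along geodesics, and prove Theorem
\ref{main}. Section 7 gives examples and discusses the hypotheses.

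\bigskip\noindent
{\bf Notation}
\begin{itemize}
\item $m=n+1\geq2$ and $V=\C^{2m}$, with the standard Hermitian norm $|\cdot|$.
We identify $n$-planes with $m$-dimensional subspaces of $V$. Distances in
$\P^{2n+1}$ are Fubini--Study angles.
\item Elements of $\PGL_{2m}(\C)$ are represented by matrices of determinant $1$.
For such an element $y$ we put $|v|_y=|y^{-1}v|$.
\item $\sigma_1(g)\geq\sigma_2(g)\geq\cdots$ are the singular values of a matrix $g$.
\item $\gamma\to\infty$ means that $\gamma$ leaves every finite subset of $\Gamma$.
\end{itemize}

\section{Limit planes and singular values}

For $g\in\PGL_{2m}(\C)$ put
\[
D(g)=\log\|\wedge^m g\|,\qquad
\alpha(g)=\log\frac{\sigma_m(g)}{\sigma_{m+1}(g)}.
\]
The function $D$ is subadditive, both functions are invariant under
$g\mapsto g^{-1}$, and
\begin{align}
\log\bigl(\sigma_1(g)/\sigma_{2m}(g)\bigr)&\leq 2D(g),\label{ecc}\\
\alpha(g)&=2D(g)-\log\|\wedge^{m-1}g\|-\log\|\wedge^{m+1}g\|.\label{alphaD}
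\end{align}
The ratio of the two largest singular values of $\wedge^m g$ is $e^{\alpha(g)}$.
When $\alpha(g)>0$, let $U(g)$ be the $n$-plane spanned by the $m$ longest axes of
the image of the unit ball under $g$. Then $g$ maps $U(g^{-1})^\perp$ onto $U(g)$,
expanding by at least $\sigma_m(g)$, and it maps $U(g^{-1})$ onto $U(g)^\perp$,
expanding by at most $\sigma_{m+1}(g)$.

\begin{definition}[\cite{K2}]
An $n$-plane is a {\em limit $n$-plane} of a discrete group $\Gamma$ if its Pl\"ucker
vector lies in the image of a limit of the operators
$\wedge^m\gamma/\|\wedge^m\gamma\|$, $\gamma\to\infty$.
\end{definition}

For a group of type $\ELL$ the set $\Lambda(\Gamma)$ is closed, and the action on
$\Omega(\Gamma)$ is properly discontinuous \cite[Theorems 4.5, 4.6]{K2}. The next
lemma is essentially \cite[Proposition 4.2, Theorem 4.3]{K2}.

\begin{lem}\label{div}
Let $\Gamma$ be of type $\ELL$.
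\begin{enumerate}
\item[(i)] $\alpha(\gamma)\to\infty$ as $\gamma\to\infty$, and the limit $n$-planes
are the accumulation points of the $U(\gamma)$.
\item[(ii)] For compact $K\subset\Omega(\Gamma)$, the distance from $\gamma x$ to
$U(\gamma)$ tends to $0$ as $\gamma\to\infty$, uniformly for $x\in K$.
\end{enumerate}
\end{lem}
{\bf Proof} \ Suppose that $\alpha$ is bounded along a sequence $\gamma\to\infty$.
By the singular value decomposition, there is an orthonormal basis $\{e_i\}$ such that
the image of some limit of $\wedge^m\gamma/\|\wedge^m\gamma\|$ contains
$e_1\wedge\dots\wedge e_{m-1}\wedge v$ for every $v\in\langle e_m,e_{m+1}\rangle$.
Then $\Lambda(\Gamma)$ contains a projective subspace of dimension $n+1$. This meets
every $n$-plane, which is impossible. Hence all limits have rank one, and (i) follows.
By (i), the distance from $K$ to $U(\gamma^{-1})$ is bounded below as
$\gamma\to\infty$. This gives (ii). \ \qed

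\bigskip
It follows that a subgroup of finite index has the same limit $n$-planes. Every
subgroup of a group of type $\ELL$ is of type $\ELL$.

\begin{definition}\label{defA}
A group $\Gamma\subset\PGL_{2m}(\C)$ is {\em Anosov} (with respect to the stabilizer
of an $n$-plane) if it is finitely generated and there are $c,C>0$ with
$\alpha(\gamma)\geq c|\gamma|-C$ for all $\gamma\in\Gamma$. Here $|\gamma|$ is the
word length.
\end{definition}

By \cite{KLP2} and \cite{BPS} this is equivalent to the original definition of
\cite{L} and \cite{GW}. We use the following known properties.

\begin{thm}[\cite{GW}, \cite{KLP1}]\label{known}
Let $\Gamma$ be Anosov. Then $\Gamma$ is word hyperbolic. Its limit $n$-planes are
pairwise disjoint and are parametrized homeomorphically by $\partial\Gamma$, and
$\Omega(\Gamma)/\Gamma$ is compact. Every homomorphism $\Gamma\to\PGL_{2m}(\C)$ close
to the inclusion has finite kernel and Anosov image, and its limit $n$-planes are
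uniformly close to those of $\Gamma$.
\end{thm}

In the terminology of \cite{KLP1}, $\Lambda(\Gamma)$ is the balanced thickening in
$\P^{2n+1}$ of the limit set in the Grassmannian.

\section{A convex hull property}

In sections 3 to 6, up to the proof of Theorem \ref{main}, $\Gamma$ is a group of
type $\ELL$ which satisfies
\[
m\geq3,\quad\mbox{or}\quad\Gamma\mbox{ has cohomological dimension at most }2m-1.
\leqno{(*)}
\]
Let $\Omega\subset\Omega(\Gamma)$ be a $\Gamma$-invariant domain with $\Omega/\Gamma$
compact. Choose a compact set $K\subset\Omega$ such that the translates of $\Int K$
cover $\Omega$. The finite set $\{\gamma:\gamma K\cap K\neq\emptyset\}$ generates
$\Gamma$. Let $d$ be the associated left invariant word metric, and put
\[
K_r=\bigcup_{|\gamma|\leq r}\gamma K .
\]
Then $K_r\subset\Int K_{r+1}$. For fixed $r$, the sets $yK_r$, $y\in\Gamma$, form a
locally finite cover of $\Omega$ of bounded multiplicity.

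Let $P$ be an $n$-plane in $\Omega(\Gamma)$. By a {\em slice} along $P$ we mean an
affine space $\A=W\setminus P$, where $W\supset P$ is a projective subspace of
dimension $n+1$. It has real dimension $2m$. An $n$-plane disjoint from $P$ meets $W$
in exactly one point. Convex hulls are taken in $\A$.

\begin{prop}\label{hull}
There is an integer $R\geq1$ with the following property. Let $\A$ be a slice along
an $n$-plane $P\subset\Omega(\Gamma)$. For almost every $p\in\Omega\cap\A$ and every
$y_0$ with $p\in y_0K$, there is a path $y_0,y_1,\dots,y_q$ in the Cayley graph of
$\Gamma$ such that
\[
p\in\conv(y_iK_R\cap\A)\quad(0\leq i\leq q),\qquad y_qK_R\cap P\neq\emptyset .
\]
\end{prop}

For $m\geq3$ the proof rests on a statement of Borsuk--Ulam type.

\begin{lem}\label{BU}
Let $A=-A$ be a compact neighborhood of $0$ in $\R^{2m}$. Suppose that $E(v)$,
$v\in\partial A$, is a continuous family of $m$-dimensional subspaces of $V$ with
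$E(v)\oplus E(-v)=V$. Then $m\leq2$.
\end{lem}
{\bf Proof} \ We use complex $K$-theory with compact supports, equivariant for
$G=\{\pm1\}$ \cite{Se}. Put $T=\R^{2m}\setminus\{0\}$ and
$A'=\Int A\setminus\{0\}$. Add a sphere $S=S^{2m-1}$ at infinity to $T$. The
coboundary of the pair $(T\cup S,S)$ identifies $K_G^0(S)$ with $K^1_G(T)$. Let
$\delta$ be the composite
\[
K^0_G(\partial A)\longrightarrow K^1_G(A')\longrightarrow K^1_G(T)\cong K^0_G(S)
\]
of the coboundary of the pair $(A\setminus\{0\},\partial A)$ and the extension by
zero. The class $1$ on $\partial A$ extends to the class $1$ on the compact set
$(T\cup S)\setminus A'$. By naturality, $\delta(1)=1$.

The same construction without $G$ gives
$\delta:K^0(\partial A)\to K^0(S)=\Z$. The two maps are compatible with the induction
$\Ind:K^*\to K_G^*$, which is a natural transformation of cohomology theories. Put
$k=\delta[E]\in\Z$.

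The bundle $\Ind E$ has fiber $E(v)\oplus E(-v)$. By hypothesis it is the trivial
bundle $V$ with trivial action on the fiber. Hence
\[
2m=\delta(\Ind[E])=\Ind k=k(1+\xi)\quad\mbox{in }K^0_G(S)=K^0(\R\P^{2m-1}),
\]
where $\xi$ is the complexified tautological line bundle. Comparing ranks we get
$k=m$, and so $m(\xi-1)=0$. The class $\xi-1$ has order $2^{m-1}$
\cite[Theorem 7.3]{A}. Thus $2^{m-1}$ divides $m$. \ \qed

\bigskip\noindent
{\bf Proof of Proposition \ref{hull}} \ The number $R$ will be specified below. Put
\[
\cB=\{y\in\Gamma: p\in\conv(yK_R\cap\A)\}.
\]
This set is finite. Otherwise take $y\to\infty$ in $\cB$ with $U(y)$ converging to a
limit $n$-plane $\ell$. By Lemma \ref{div}, the sets $yK_R\cap W$ shrink to the single
point $\ell\cap W$, which lies in $\A$. This point must be $p$, which contradicts
$p\in\Omega$.

Let $\Theta$ be the connected component of $y_0$ in $\cB$. Suppose that no $yK_R$ with
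$y\in\Theta$ meets $P$. Then
\[
Q=\bigcup_{y\in\Theta}yK_R\cap W
\]
is a compact subset of $\Omega\cap\A$. We derive a contradiction in each of the two
cases of $(*)$.

\medskip
{\em Case 1: $m\geq3$.} Take a continuous function $\chi\geq0$ with support in $K_1$
and $\chi\geq1$ on $K$. Define Hermitian forms
\[
h_x=\sum_{y\in\Gamma}\chi(y^{-1}x)\,|\cdot|_y^2,\qquad x\in\Omega .
\]
They depend continuously on $x$, and $h_x$ is uniformly comparable to $|\cdot|_y^2$
for $x\in yK$. So for $x\in yK$ and $x'\in y'K$, the eigenvalues of $h_x$ with respect
to $h_{x'}$ are uniformly comparable to the $\sigma_i(y^{-1}y')^2$. By Lemma \ref{div}
we can choose $R$ such that the $m$-th eigenvalue is strictly larger than the
$(m+1)$-st whenever $d(y,y')\geq R$. In that case let $E(x,x')$ be the sum of the
eigenspaces of the $m$ largest eigenvalues. It is continuous in $(x,x')$, and
$E(x,x')\oplus E(x',x)=V$.

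In the space of translations of $\A$ consider the open set
$O=\{v:p\pm v\in\Omega\}$ and its relatively closed subset
\[
Z=\{v: p+v\in yK,\ p-v\in y'K\mbox{ for some }y,y'\mbox{ with }d(y,y')<R\}.
\]
Both are symmetric. Let $Z_0$ be the component of $0$ in $Z$. If $v\in Z$ and
$p+v\in y''K$, then both points $p\pm v$ lie in $y''K_R$, so that $y''\in\cB$. The
elements $y''$ for which $y''K$ meets the connected set $p+Z_0$ span a connected
subgraph containing $y_0$. Hence they lie in $\Theta$. Therefore $p\pm Z_0\subset Q$,
and $Z_0$ is compact.

A compact component of a locally compact Hausdorff space has a compact open
neighborhood. So $0$ lies in a compact open subset $Z_1=-Z_1$ of $Z$. Choose a compact
symmetric neighborhood $A\subset O$ of $Z_1$ which is disjoint from $Z\setminus Z_1$.
Then $\partial A\cap Z=\emptyset$, and the family $E(p+v,p-v)$, $v\in\partial A$,
contradicts Lemma \ref{BU}.

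\medskip
{\em Case 2: $\Gamma$ has cohomological dimension at most $2m-1$.} For a set $X$, let
$C_*(X)$ be the mod $2$ chain complex generated by ordered tuples of points of $X$.
The complex $C_*(\Gamma)$ is a free resolution of the trivial module. Its identity map
factors, up to equivariant homotopy, through a resolution of length at most $2m-1$.
So there is an equivariant operator $h$ of degree $1$ with
$\partial h+h\partial=\mathrm{id}$ on $C_{2m}(\Gamma)$. By equivariance there is an
integer $r$ such that, if a $(2m-1)$-simplex $\tau$ has its vertices within distance
$1$ of $y$, then $h\tau$ has its vertices within distance $r$ of $y$. Put $R=2r+1$.

Triangulate $\Omega\cap\A$ by affine simplices, each contained in some $yK$, and order
the vertex set $X$. Choose $\phi:X\to\Gamma$ with $x\in\phi(x)K$. Choose
$\psi:\Gamma\to X$ such that $\psi(y)$ minimizes $d(y,\phi(\,\cdot\,))$. Let $h'$ be
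the prism homotopy between the identity and $\psi\phi$ on $C_*(X)$, and put
$H=\psi h\phi+h'$. Then
\[
\partial H+H\partial=\mathrm{id}\quad\mbox{on }C_{2m}(X).
\]
Moreover, if a $(2m-1)$-simplex $\tau$ of the triangulation lies in $yK$, then all
vertices of $H\tau$ lie in $yK_R$.

We may assume that $p$ lies in the affine span of no $2m$ points of $X$, since this
excludes only a null set. Define a $2m$-cochain $\omega$ by $\omega(\sigma)=1$ if
$p\in\conv\sigma$, and $\omega(\sigma)=0$ otherwise. The boundary of an affine
$(2m+1)$-simplex covers $p$ an even number of times, so $\omega$ is a cocycle.

Let $\zeta$ be the sum of those $2m$-simplices of the triangulation which meet
$\bigcup_{y\in\Theta}yK$. The sum is finite because $Q$ is compact. We have
\[
1=\omega(\zeta)=\omega(H\partial\zeta).
\]
Hence $\omega(H\tau)\neq0$ for some face $\tau$ which is shared by a simplex $\sigma$
of $\zeta$ and a simplex $\sigma'$ not in $\zeta$. Choose $y$ with $\sigma\subset yK$.
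Then $y\in\cB$, because $\omega(H\tau)\neq0$. Also $d(y,\Theta)\leq1$, because
$\sigma$ occurs in $\zeta$. So $y\in\Theta$. But $\sigma'$ meets $yK$, and therefore
occurs in $\zeta$. This is a contradiction. \ \qed

\begin{cor}\label{unique}
Let $\Gamma$ be a group of type $\ELL$ satisfying $(*)$. If a component $\Omega$ of
$\Omega(\Gamma)$ has compact quotient by its stabilizer, then it contains every
$n$-plane of $\Omega(\Gamma)$. In particular $\Omega$ is large and $\Gamma$-invariant,
and there is at most one such component.
\end{cor}
{\bf Proof} \ Let $P$ be an $n$-plane in $\Omega(\Gamma)$. Apply Proposition
\ref{hull} to the stabilizer of $\Omega$ and to a slice along $P$ which meets
$\Omega$. We find that $P$ meets $\Omega$. As $P$ is connected, $P\subset\Omega$.
\ \qed

\section{An isoperimetric inequality in half-spaces}

From now on $\Gamma$ is infinite, and $\Omega$ is the component of Corollary
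\ref{unique}. We fix an $n$-plane $P\subset\Omega$ and choose $K$ with
$P\subset\Int K$. All slices are taken along $P$. The letters $c,C$ denote positive
constants which may change from line to line. They depend only on $\Gamma$, $P$ and
$K$, and never on the slice.

For $y\in\Gamma$ and $x\in\P^{2n+1}$, let $\theta_y(x)$ be the sine of the distance
from $y^{-1}x$ to $y^{-1}P$. Let $\A=W\setminus P$ be a slice. Take a vector $u$
representing a point of $W$ which, for the norm $|\cdot|_y$, has length one and is
orthogonal to $P$. The points of $\A$ are the $[u+w]$ with $w\in P$, and
\[
\theta_y([u+w])=(1+|w|_y^2)^{-1/2}.
\]
Put $o_y=[u]$, and let $B_y$ be the ellipsoid $\{|w|_y\leq1\}$ in the space of
translations of $\A$. For $0<t\leq1$,
\begin{equation}\label{ell}
\{x\in\A:\theta_y(x)\geq t\}\ \mbox{ is a compact convex subset of }\ o_y+t^{-1}B_y .
\end{equation}
Comparing the norms and using (\ref{ecc}), we get
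\begin{equation}\label{comp}
\theta_{y'}\geq e^{-Cd(y,y')}\theta_y,\qquad
B_{y'}\supset e^{-Cd(y,y')}B_y,\qquad
B_y\supset e^{-2D(y)}B_1 .
\end{equation}

\begin{lem}\label{cells}
There is an integer $r_0$ such that the following hold for $|y|\geq r_0$.
\begin{enumerate}
\item[(i)] $\theta_y\geq c$ and $\theta_1\geq c$ on $yK_{R+1}$.
\item[(ii)] If $x\in yK_R\cap\A$, then $x+cB_y\subset yK_{R+1}$.
\item[(iii)] $yK\cap\A$ contains a translate of $cB_y$.
\end{enumerate}
\end{lem}
{\bf Proof} \ By Lemma \ref{div}, $y^{-1}P$ and $yK_{R+1}$ are close to
$\Lambda(\Gamma)$ when $|y|$ is large, while $K_{R+1}\supset P$ is at positive
distance from $\Lambda(\Gamma)$. This gives (i). The image under $y^{-1}$ of
$x+tB_y$ lies within distance $2t$ of $y^{-1}x$. So (ii) follows from
$K_R\subset\Int K_{R+1}$. For (iii), take for $x$ the point $yP\cap W$ and use
$P\subset\Int K$. \ \qed

\bigskip
Let $\vol$ be a Lebesgue measure on $\A$. For a set $\Theta$ of elements of length at
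least $r_0$, put
\[
v(\Theta)=\sum_{y\in\Theta}\vol B_y .
\]
For a closed real half-space $H\subset\A$, put
\[
\Gamma_H=\{y\in\Gamma:|y|\geq r_0,\ yK_R\cap H\neq\emptyset\}.
\]
If $x\in H$, then at least half of the ellipsoid $x+cB_y$ lies in $H$. Since our
covers have bounded multiplicity, Lemma \ref{cells} gives
\begin{align}
v(\Theta)&\leq C\vol\Bigl(\bigcup_{y\in\Theta}yK\cap\A\Bigr),\label{v1}\\
v(\Theta)&\leq C\vol\Bigl(\bigcup_{y\in\Theta}yK_{R+1}\cap H\Bigr)
\qquad\mbox{if }\Theta\subset\Gamma_H .\label{v2}
\end{align}
By (\ref{v1}), (\ref{ell}) and Lemma \ref{cells}(i), we always have
$v(\Theta)\leq C\vol B_1$.

Put $r_1=r_0+R+1$. A {\em chain} is a sequence in $\Gamma$ whose consecutive terms are
at distance at most $R+1$.

\begin{prop}\label{escape}
Let $\cS$ be a set of elements of length at least $r_1$, and let
$y\in\cS\cap\Gamma_H$. Then there is a chain in $\Gamma_H$ from $y$ to an element
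outside $\cS$, with at most
\[
C\Bigl(1+\log\frac{v(\cS)}{\vol B_y}\Bigr)
\]
steps.
\end{prop}
{\bf Proof} \ Let $\Theta_k$ be the set of elements reached from $y$ by chains in
$\Gamma_H$ with at most $k$ steps. Suppose that $\Theta_k\subset\cS$.

Take $y'\in\Theta_k$ and a point $p\in y'K_{R+1}\cap H$ outside the null set of
Proposition \ref{hull}. Choose $y_0$ with $p\in y_0K$ and $d(y_0,y')\leq R+1$, and let
$y_0,\dots,y_q$ be the path given by that proposition. Every $y_iK_R$ meets $H$,
because the complement of $H$ is convex and does not contain $p$. By Lemma
\ref{cells}(i) we have $|y_q|<r_0$, so the path is not contained in $\Theta_k$. Let
$y''$ be its first vertex outside $\Theta_k$. It is within distance $R+1$ of
$\Theta_k$, hence of length at least $r_0$. Therefore
$y''\in\Theta_{k+1}\setminus\Theta_k$. By Lemma \ref{cells}(i) and (\ref{ell}),
\[
p\in\conv(y''K_R\cap\A)\subset o_{y''}+CB_{y''}.
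\]

Thus $\bigcup_{y'\in\Theta_k}y'K_{R+1}\cap H$ is covered, up to a null set, by the
ellipsoids $o_{y''}+CB_{y''}$ with $y''\in\Theta_{k+1}\setminus\Theta_k$. Together
with (\ref{v2}) this gives the isoperimetric inequality
\[
v(\Theta_k)\leq C\,v(\Theta_{k+1}\setminus\Theta_k).
\]
Consequently $(1+c)^k\vol B_y\leq v(\Theta_k)\leq v(\cS)$ as long as
$\Theta_k\subset\cS$. \ \qed

\begin{thm}\label{undist}
$D(y)\geq c|y|-C$ for all $y\in\Gamma$.
\end{thm}
{\bf Proof} \ Let $\cS$ be the set of all elements of length at least $r_1$, and let
$y\in\cS$. Take any slice, and a half-space $H$ in it which meets $yK$. We have
$v(\cS)\leq C\vol B_1$, and $\vol B_y\geq e^{-4mD(y)}\vol B_1$ by (\ref{comp}). So
Proposition \ref{escape} joins $y$ to an element of length less than $r_1$ in at most
$C(1+D(y))$ steps. \ \qed

\section{Products of matrices and hyperbolicity}

Let $F$ be a function on a rectangle $\Pi=[s,s']\times[t,t']$ in $\Z^2$. We write
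\[
l(\Pi)=|s-s'|+|t-t'|,\qquad
[F]_\Pi=F(s,t)+F(s',t')-F(s,t')-F(s',t).
\]
The quantity $[F]_\Pi$ is additive under subdivision of $\Pi$.

\begin{prop}\label{matrix}
For $\nu\geq1$, $L\geq1$ and $\eta>0$ there is $\ep=\ep(\nu,L,\eta)>0$ with the
following property. Let $I,J$ be finite intervals in $\Z$. Let $A_s$ $(s\in I)$ and
$B_t$ $(t\in J)$ be matrices in $\GL_\nu(\C)$ with
\[
\|(A_{s+1}A_s^{-1})^{\pm1}\|\leq e^L,\qquad
\|(B_t^{-1}B_{t+1})^{\pm1}\|\leq e^L .
\]
If $\nu\geq2$, assume that $\sigma_2(A_sB_t)\leq\ep\,\sigma_1(A_sB_t)$ for all $s,t$.
Then $F(s,t)=\log\|A_sB_t\|$ satisfies
\[
\bigl|[F]_{I\times J}\bigr|\leq\eta\,l(I\times J).
\]
\end{prop}
{\bf Proof} \ We use induction on $\nu$. For $\nu=1$ the left side vanishes. Let
$\nu\geq2$. Multiply the matrices by scalars so that all determinants have modulus
one. This does not change any $[F]_\Pi$, and it replaces $L$ by $L'=2L$. Now $F$ is
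$L'$-Lipschitz for the $\ell^1$-distance on $\Z^2$, and
\begin{equation}\label{Fbig}
\sigma_\nu(A_sB_t)\leq1,\qquad F\geq\tfrac12\log(1/\ep).
\end{equation}
Fix $\kappa\geq100\,\nu L'/\eta$ with $\kappa\geq1$, and put $\beta=1/(4\kappa^2)$. We
take $\ep$ small in terms of $\nu$, $L$ and $\kappa$. In particular
$F\geq\max(\kappa,L')$ everywhere.

\medskip
{\em Step 1. If $l\geq\max(1,l(\Pi))$ and $F\geq\beta l$ on $\Pi$, then
$|[F]_\Pi|\leq l/\kappa$.}

Take an integer $k\geq4L'/\beta$. Cut $\Pi$ into at most $k^2$ rectangles $\Pi'$ with
$l(\Pi')\leq2l/k+2$. On each of them $L'l(\Pi')\leq F/2+2L'$. Let $(s_0,t_0)$ be a
corner of $\Pi'$, and write
\[
A_sB_t=A'_s\,g\,B'_t,\qquad
g=A_{s_0}B_{t_0},\quad A_s'=A_sA_{s_0}^{-1},\quad B'_t=B_{t_0}^{-1}B_t .
\]
Let $g'$ be obtained from $g$ by replacing its smallest singular value by zero. By
(\ref{Fbig}) we have on $\Pi'$
\[
\|A'_s(g-g')B'_t\|\leq e^{L'l(\Pi')}\leq\delta\|A_sB_t\|,\qquad
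\delta=e^{2L'}\ep^{1/4}.
\]

Factor $g'=g_1g_2$ through $\C^{\nu-1}$, with $g_1$ injective and $g_2$ surjective.
Choose $\tilde A_s,\tilde B_t\in\GL_{\nu-1}(\C)$ such that
$|\tilde A_sv|=|A'_sg_1v|$ for all columns $v$, and
$|w\tilde B_t|=|wg_2B'_t|$ for all rows $w$. These matrices satisfy the bounds of the
proposition with the constant $L'$. The singular values of $\tilde A_s\tilde B_t$ are
the nonzero singular values of $A'_sg'B'_t$. Hence the ratio of the second to the
first is at most $(\ep+\delta)/(1-\delta)$, and $\log\|\tilde A_s\tilde B_t\|$ differs
from $F$ by at most $2\delta$.

For small $\ep$ we can apply the induction hypothesis with the constants $L'$ and
$1/(2k^2\kappa)$. We obtain
$|[F]_{\Pi'}|\leq l/(2k^2\kappa)+8\delta\leq l/(k^2\kappa)$. Summing over the $\Pi'$
proves Step 1.

\medskip
Now put $\rho(s,s')=\log\max\|(A_{s'}A_s^{-1})^{\pm1}\|$. This is a pseudometric on
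$I$, and $|F(s,t)-F(s',t)|\leq\rho(s,s')$. For $|\det g|=1$ we have
$\|g^{-1}\|\leq\|g\|^{\nu-1}$. It follows that
$\rho(s,s')\leq\nu(F(s,t)+F(s',t))$ for every $t$. Since $F\geq0$, for a rectangle
$\Pi$ with opposite corners $z=(s,t)$ and $z'=(s',t')$ we get
\begin{equation}\label{rho}
\rho(s,s')\leq2\nu\bigl(F(z)+F(z')+|[F]_\Pi|\bigr).
\end{equation}

\medskip
{\em Step 2. For any $z=(s,t)$ and $z'=(s',t')$ at $\ell^1$-distance $l$,}
\[
\rho(s,s')\leq2\nu\bigl(F(z)+F(z')+22L'l/\kappa\bigr).
\]

Consider sequences of distinct lattice points $z=z_0,z_1,\dots,z_q=z'$ which are
monotone in each coordinate. Let $\Pi_i$ be the rectangle with opposite corners
$z_{i-1}$ and $z_i$, and put $l_i=l(\Pi_i)$, so that $\sum l_i=l$. Choose a sequence
which minimizes
\[
\sum_{i=1}^q l_i\log l_i+\kappa\sum_{0<i<q}F(z_i).
\]
For $a,b>0$ one has
\[
\tfrac12\min(a,b)\leq(a+b)\log(a+b)-a\log a-b\log b\leq a+b .
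\]
Comparing our sequence with the one in which $z_i$ is deleted, we get
$\kappa F(z_i)\leq l_i+l_{i+1}$. Hence
\begin{equation}\label{del}
\sum_{0<i<q}F(z_i)\leq2l/\kappa .
\end{equation}
Comparing it with the one in which a point $z''\in\Pi_i$ is inserted, we get
\begin{equation}\label{ins}
F(z'')\geq\frac1{2\kappa}\min\bigl(\|z''-z_{i-1}\|_1,\|z''-z_i\|_1\bigr).
\end{equation}

We claim that $|[F]_{\Pi_i}|\leq18L'l_i/\kappa$. If $l_i<\kappa$, then $F\geq l_i$ and
Step 1 applies. Otherwise put $w=\lfloor l_i/\kappa\rfloor\geq l_i/(2\kappa)$. Cut each
side of $\Pi_i$ at the points at distance $w$ from its ends, if there are such points.
This gives at most nine rectangles. Each of them either has sides of length at most
$w$, or is at distance at least $w$ from both $z_{i-1}$ and $z_i$. In the first case
$|[F]|\leq2L'w$. In the second case $F\geq w/(2\kappa)\geq\beta l_i$ by (\ref{ins}),
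and Step 1 gives $|[F]|\leq l_i/\kappa$. This proves the claim.

Step 2 follows by summing (\ref{rho}) over the $\Pi_i$ and using (\ref{del}).

\medskip
{\em Step 3.} Put $N=l(I\times J)$, which we may assume to be positive. If
$F>N/\kappa$ everywhere, Step 1 finishes the proof. Otherwise let $s_1$ and $s_2$ be
the smallest and the largest $s$ with $\min_tF(s,t)\leq N/\kappa$. They cut
$I\times J$ into three rectangles.

On an outer rectangle which is not degenerate, $F\geq N/\kappa-L'$ and $F\geq L'$. So
$F\geq N/(2\kappa)\geq\beta N$ there, and the rectangle contributes at most $N/\kappa$
by Step 1. The middle rectangle contributes at most $2\rho(s_1,s_2)$, which is at most
$96\,\nu L'N/\kappa$ by Step 2. The total is at most $100\,\nu L'N/\kappa\leq\eta N$.
\ \qed

\bigskip
We recall a criterion of Bonk \cite{Bo}. In a geodesic metric space, a
{\em $t$-detour} is a path which avoids the open ball of radius $t$ around some point
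of a geodesic joining its endpoints. Let $G(t)$ be the infimum of the lengths of
$t$-detours. If $G(t)/t\to\infty$ as $t\to\infty$, then the space is Gromov hyperbolic.

\begin{thm}\label{hyp}
$\Gamma$ is word hyperbolic.
\end{thm}
{\bf Proof} \ Write $D(y,y')=D(y^{-1}y')$. Given paths $a_s$ and $b_t$ in the Cayley
graph, apply Proposition \ref{matrix} to $A_s=\wedge^m a_s^{-1}$ and
$B_t=\wedge^m b_t$. By Lemma \ref{div}(i), for each $\eta>0$ there is an integer
$r=r(\eta)$ with the following property. If a path from $a$ to $a'$ and a path from
$b$ to $b'$ are at distance at least $r$ from each other, and have total length $N$,
then
\begin{equation}\label{cross}
|D(a,b)+D(a',b')-D(a,b')-D(a',b)|\leq\eta N .
\end{equation}

Let $u,z,u'$ lie in this order on a geodesic. Apply (\ref{cross}) to the segment from
$u$ to $z$, and to the segment which starts $r$ steps after $z$ and ends at $u'$. We
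obtain
\begin{equation}\label{add}
|D(u,u')-D(u,z)-D(z,u')|\leq\eta\,d(u,u')+Cr .
\end{equation}
This is also clear when $d(z,u')<r$.

Suppose that for some $M\geq1$ there are $t$-detours of length at most $Mt$ with $t$
arbitrarily large. We may take $t$ to be an even integer, and the endpoints $x,x'$ and
the center $z$ to be vertices. Let $z_-$ and $z_+$ be the vertices at distance $t/2$
before and after $z$ on the geodesic from $x$ to $x'$. For $t\geq2r$ we can apply
(\ref{cross}) to the segment from $z_-$ to $z_+$ and the detour. This gives
\[
D(z_-,x')-D(z_+,x')+D(z_+,x)-D(z_-,x)\leq2\eta Mt .
\]
By (\ref{add}), the left side is at least $2D(z_-,z_+)-2\eta Mt-Cr$. Hence
$D(z_-,z_+)\leq2\eta Mt+Cr$. For small $\eta$ and large $t$ this contradicts Theorem
\ref{undist}. \ \qed

\section{Transversality along geodesics}

Let $1=\gamma_0,\gamma_1,\dots,\gamma_N=b$ be a geodesic in $\Gamma$, and let
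\[
\pi(y)=\tfrac12\bigl(|y|+|b|-d(y,b)\bigr)
\]
be the Gromov product with $b$. The function $\pi$ is $1$-Lipschitz, and
$\pi(y)\leq|y|$ and $\pi(\gamma_s)=s$. By Theorem \ref{hyp} there is an integer $C_0$,
independent of the geodesic, such that the following hold for $0\leq s\leq N$.
\begin{enumerate}
\item[(H1)] If $\pi(y)\geq s$, then the vertex of length $s$ on any geodesic from $1$
to $y$ is within distance $C_0$ of $\gamma_s$.
\item[(H2)] If $\pi(y)\geq s$ and $\pi(y')<s-C_0$, then every chain with $k$ steps from
$y$ to $y'$ has a term within distance $C\log(2+k)$ of $\gamma_s$.
\end{enumerate}
Both follow from the thinness of triangles. For (H2), note that a geodesic from $y$ to
$y'$ passes within bounded distance of $\gamma_s$, and apply
\cite[Proposition III.H.1.6]{BH}.

\begin{prop}\label{trans}
There is $c>0$ such that $\theta_z\geq c$ on $bK$ whenever $z$ lies on a geodesic from
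$1$ to $b$ and $|z|\geq r_1$.
\end{prop}
{\bf Proof} \ For $s\geq r_1$, let $\lambda(s)$ be the supremum of $-\log\theta_z(x)$
over all $z$ of length $s$, all $b$ such that $z$ lies on a geodesic from $1$ to $b$,
and all $x\in bK$. We have to show that $\lambda$ is bounded. By Lemma \ref{cells}(i)
and (\ref{comp}), $\lambda(s)\leq Cs$. So for $0<\ep\leq1$ the number
\[
A=\max\Bigl(1,\ \sup_{s\geq r_1}\frac{\lambda(s)}{1+\ep s}\Bigr)
\]
is finite. Put $f(s)=A(1+\ep s)$. No constant below depends on $\ep$ or $A$.

Put $r_2=r_1+C_0$. Fix a geodesic $\gamma_0,\dots,\gamma_N=b$ as above with
$N\geq r_2$, a slice $\A$, and a closed half-space $H\subset\A$ which meets $bK$. Put
\[
\rho(s)=d(\gamma_s,\Gamma_H),\qquad
M=\max_{r_2\leq s\leq N}\frac{\rho(s)}{\sqrt{f(s)}} .
\]
We first show that $M\leq C$.

Let $r_2\leq s\leq N$. Since $\rho(N)=0$, there is a least $k\geq0$ with
$\rho(s+k)\leq k$. If $k\geq1$, then
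\[
k\leq\rho(s+k-1)\leq M\sqrt{f(s+k-1)}\leq M\sqrt{kf(s)} .
\]
So $k\leq M^2f(s)$ in any case. Choose $y\in\Gamma_H$ with $d(y,\gamma_{s+k})\leq k$.
Then $\pi(y)\geq s$ and $d(y,\gamma_s)\leq2k$. By (\ref{comp}),
\[
\vol B_y\geq e^{-Ck}\vol B_{\gamma_s}.
\]

Let $\cS=\{y':\pi(y')\geq s-C_0\}$. Its elements have length at least $r_1$. For
$y'\in\cS$, let $z$ be the vertex of length $s-C_0$ on a geodesic from $1$ to $y'$.
Then $\theta_z\geq e^{-f(s)}$ on $y'K$, and $d(z,\gamma_s)\leq2C_0$ by (H1). Hence
$\theta_{\gamma_s}\geq ce^{-f(s)}$ on $y'K$. By (\ref{v1}) and (\ref{ell}),
\[
v(\cS)\leq Ce^{2mf(s)}\vol B_{\gamma_s}.
\]
Proposition \ref{escape} now gives a chain in $\Gamma_H$ from $y$ to the complement of
$\cS$, with at most $C(f(s)+k)\leq C(1+M^2)f(s)$ steps. By (H2),
\[
\rho(s)\leq C\log\bigl(2+C(1+M^2)f(s)\bigr)\leq C\sqrt{f(s)}\,\log(2+M).
\]
Thus $M\leq C\log(2+M)$, and so $M\leq C$.

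By Lemma \ref{cells}(i) and (\ref{comp}), the bound on $M$ implies that for
$r_2\leq s\leq N$ the half-space $H$ meets the set
\[
E_s=\bigl\{x\in\A:\theta_{\gamma_s}(x)\geq e^{-C\sqrt{f(s)}}\bigr\}.
\]
This set is compact and convex, and it does not depend on $H$. Since every closed
half-space which meets $bK$ also meets $E_s$, we have $bK\cap\A\subset E_s$. The slices
cover $bK$, and the geodesic was arbitrary. Therefore
\[
\lambda(s)\leq C\sqrt{f(s)}\leq C\sqrt A\,(1+\ep s)\qquad(s\geq r_2).
\]
As $\lambda(s)\leq Cr_2$ for $s<r_2$, it follows that $A\leq C\sqrt A$. So $A\leq C$,
and letting $\ep\to0$ we see that $\lambda$ is bounded. \ \qed

\begin{thm}\label{anosov}
$\Gamma$ is Anosov.
\end{thm}
{\bf Proof} \ Let $|gh|=|g|+|h|$ and $|g|\geq r_1$. Apply Proposition \ref{trans} with
$z=g$ and $b=gh$. It shows that the $n$-planes $g^{-1}P$ and $hP$ are at distance at
least $c$. By Lemma \ref{div}(ii) they are close to $U(g^{-1})$ and $U(h)$ when $|g|$
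and $|h|$ are large. So there is $r$ such that $U(g^{-1})$ and $U(h)$ are at distance
at least $c/2$ whenever $|g|,|h|\geq r$.

The orthogonal projection $U(h)\to U(g^{-1})^\perp$ then has determinant bounded below
in modulus. Hence $D(gh)\geq D(g)+D(h)-C$. By (\ref{alphaD}) and the
submultiplicativity of norms,
\[
\alpha(gh)\geq\alpha(g)+\alpha(h)-C_1
\]
for a constant $C_1$ (compare \cite[Appendix A]{BPS}). By Lemma \ref{div}(i) we can
enlarge $r$ so that $\alpha(\gamma)\geq C_1+1$ for $|\gamma|\geq r$. Cutting a geodesic
from $1$ to $b$ into $\lfloor|b|/r\rfloor$ pieces of length at least $r$, we obtain
$\alpha(b)\geq\lfloor|b|/r\rfloor$. \ \qed

\bigskip\noindent
{\bf Proof of Theorem \ref{main}} \ Passing to a subgroup of finite index changes
neither $\Omega(\Gamma)$ nor any of the three conditions. So we may assume $(*)$. Each
component of $X(\Gamma)$ is the quotient of a component of $\Omega(\Gamma)$ by its
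stabilizer.

If (a) holds, then Corollary \ref{unique} gives a large invariant component with
compact quotient, and Theorem \ref{anosov} gives (c). If (c) holds, then $X(\Gamma)$ is
compact by Theorem \ref{known}. Every component of $\Omega(\Gamma)$ then satisfies the
hypothesis of Corollary \ref{unique}, so there is only one. This is (b). Finally, (b)
trivially implies (a). \ \qed

\begin{cor}\label{stable}
Let $\Gamma$ be as in Theorem \ref{main}, and suppose that $X(\Gamma)$ has a compact
component.
\begin{enumerate}
\item[(i)] $\Gamma$ is word hyperbolic. In particular it is finitely presented and
contains no $\Z^2$.
\item[(ii)] Distinct limit $n$-planes are disjoint, and $\Lambda(\Gamma)$ is a
$\P^n$-bundle over $\partial\Gamma$.
\item[(iii)] Every homomorphism $\Gamma\to\PGL_{2n+2}(\C)$ close to the inclusion has
finite kernel, and its image is a group of type $\ELL$ whose canonical quotient is
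compact and connected.
\end{enumerate}
\end{cor}
{\bf Proof} \ Combine Theorems \ref{main} and \ref{known}. For (iii), note that an
$n$-plane in $\Omega(\Gamma)$ remains disjoint from the deformed limit $n$-planes.
\ \qed

\section{Examples}

\subsection{Classical Kleinian groups acting in higher dimensions}

Let $\Gamma_0\subset\PGL_2(\C)$ be an infinite, finitely generated Kleinian group with
non-empty set of discontinuity. It has virtual cohomological dimension at most $3$. Let
it act on $\C^2\otimes\C^m$ through the first factor. The limit $n$-planes are the
$\xi\otimes\C^m$ with $\xi$ in the classical limit set, so the image $\Gamma$ is of
type $\ELL$. Here $\alpha(\gamma)$ is the displacement of a base point of hyperbolic
$3$-space. Hence $\Gamma$ is Anosov if and only if $\Gamma_0$ is convex cocompact.

By Theorem \ref{main}, $X(\Gamma)$ has a compact component only in this case. The same
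holds for the action on the third symmetric power of $\C^2$. For $m=2$ these are the
groups preserving a quadric or a twisted cubic in \cite[\S8.2]{K2}. So the sufficient
condition for compactness given there is also necessary. For instance, a singly
degenerate surface group has a compact quotient in $\P^1$, but none of its canonical
quotients above has a compact component.

\subsection{Groups of cohomological dimension four acting on $\P^3$}

The hypothesis for $n=1$ is needed for both conclusions of Theorem \ref{main}.

Regard the quaternions as a real subalgebra of the complex $2\times2$ matrices, and let
$\Gamma\cong\Z^4$ consist of the maps $[z':z'']\mapsto[z'+qz'':z'']$, where $q$ runs
through a lattice of quaternions. The only limit line is $\{z''=0\}$. Its complement is
fibered by the lines $z'=qz''$, with $q$ an arbitrary quaternion. So $X(\Gamma)$ is a
$\P^1$-bundle over a real $4$-torus, one of Blanchard's manifolds \cite{Bl}. It is
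compact, and $\Gamma$ is not Anosov.

Next, let a torsion free cocompact lattice of $\mathrm{SO}_0(4,1)$ act conformally on
$S^4$, and lift the action to the twistor space $\P^3$. The limit lines are the twistor
fibers over a round $3$-sphere. This group is Anosov and of type $\ELL$, but
$\Omega(\Gamma)$ has two components. Compare \cite[Remark 1]{K2}.

\subsection{The hypothesis of type $\ELL$}

It is stated in \cite[Theorem 5.5]{K2} that every large domain covering a compact
manifold is a component of $\Omega(\Gamma)$ for a group $\Gamma$ of type $\ELL$. We have
not used this statement, because \cite[Proposition 5.1]{K2}, on which it rests, needs
an additional hypothesis. That proposition asserts that a torsion free group acting
properly discontinuously on a large domain is of type $\ELL$.

Let $g=\mathrm{diag}(2,1,1,1/2)$, and let $\Omega\subset\P^3$ be the complement of
\[
\{z_1=z_2=0\}\ \cup\ \{z_0=0,\ |z_1|\geq|z_2|\}\ \cup\ \{z_3=0,\ |z_1|\leq|z_2|\}.
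\]
This is a $g$-invariant domain, and it contains the line $\{z_0=z_1,\ z_3=z_2\}$.
Suppose that $x_k\to x$ and $g^{j_k}x_k\to x'$ in $\Omega$, with $j_k\to+\infty$. Then
$x$ and $x'$ have the same ratio $[z_1:z_2]$, while $z_0=0$ at $x$ and $z_3=0$ at $x'$.
This forces both $|z_1|<|z_2|$ and $|z_1|>|z_2|$. Hence $\langle g\rangle$ acts properly
discontinuously on $\Omega$. But $\alpha(g^j)=0$ for all $j$, so this group is not of
type $\ELL$.

The quotient in this example is not compact. We do not know whether every group acting
properly discontinuously and cocompactly on a large domain is of type $\ELL$, and
Theorem \ref{main} makes no claim about groups which are not.

\end{document}
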